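# Oriented Sidorenko inequalities: full characterization, polynomial stability, and undecidability of the reverse inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nie and Wei characterized the connected oriented Sidorenko graphs and showed that those containing a cycle are symmetry-forcing. We remove the connectivity assumption and strengthen symmetry-forcing to a polynomial stability inequality. They left open the characterization of oriented anti-Sidorenko graphs and of the symmetry-forcing graphs among them. We show that neither class has an effective characterization: both are undecidable, already for connected bipartite planar graphs of treewidth 2. Both are decidable for forests.

## 1. Introduction

An *oriented graph* $D$ is an orientation of a finite simple graph $\bar D$. Cycles, degrees and components refer to $\bar D$. A *digraphon* is a measurable function $W:[0,1]^2\to[0,1]$. Write
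$$t(D,W)=\int\prod_{(u,v)\in E(D)}W(x_u,x_v),\qquad S=\frac{W+W^T}2,\qquad A=\frac{W-W^T}2,$$
and let $\|A\|_\square=\sup_{X,Y}|\int_{X\times Y}A|$. Following [NW], we call $D$

- *oriented Sidorenko (OS)* if $t(D,W)\ge t(D,S)$ for all $W$;
- *oriented anti-Sidorenko (OAS)* if $t(D,W)\le t(D,S)$ for all $W$;
- *symmetry-forcing* if $t(D,W)=t(D,S)$ implies $A=0$ almost everywhere.

The two inequalities can equivalently be tested on finite oriented host graphs.

Let $H$ be a bipartite graph with a fixed bipartition and $m\geq1$ edges. Let $\Phi_H(U)$ be its density in a bounded kernel $U$, with all edges directed from the first side to the second. The graph $H$ is *weakly norming* if $\Phi_H(|U|)^{1/m}$ is a norm.

### Previous results

Griffiths [G] found an OS and an OAS orientation of $C_4$, both symmetry-forcing. The best general results I know of are those of Nie and Wei [NW, Theorems 1.2, 1.3, 1.6 and Proposition 1.12].

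**(NW1)** A connected oriented graph $D$ with an edge is OS if and only if every vertex is a source or a sink, $D$ is isomorphic to its reversal, and $\bar D$ is weakly norming.

**(NW2)** A connected OS graph is symmetry-forcing if and only if it has a cycle.

**(NW3)** If $H$ is weakly norming and has a cycle, then $\Phi_H$ is strictly convex on nonnegative kernels.

**(NW4)** Every symmetry-forcing graph is OS or OAS.

The cut-norm stability that [NW] derives from (NW3) comes from compactness and has no explicit rate. For *norming* graphs, a polynomial rate follows from an inequality of Hatami [H]. That argument does not cover weakly norming graphs such as $K_{3,3}$ or the cube.

On the OAS side, [NW] gives an infinite family of examples and classifies stars, paths and cycles. It leaves open the characterization of OAS graphs and of connected OAS symmetry-forcing graphs.

### New results

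**Theorem 1.** For an arbitrary oriented graph $D$, the following are equivalent.

1. $D$ is OS.
2. There is $c>0$ such that $t(D,W)\ge c\,t(D,S)$ for all $W$.
3. $t(D,W)\ge t(D',W)$ for all $W$ and all orientations $D'$ of $\bar D$.
4. Every component of $D$ with an edge satisfies the conditions of (NW1).

Suppose these hold and some component has a cycle. Let $n$ be an even integer such that each side of that component has at most $n$ vertices. Then
$$t(D,W)-t(D,S)\ \ge\ \|A\|_\square^{\,n^22^n+e(D)}\qquad\text{for all }W.\tag{1}$$
An OS graph is symmetry-forcing if and only if it has a cycle.

Inequality (1) comes from a quantitative form of (NW3).

**Theorem 2.** Let $H$ be weakly norming and contain a cycle. Suppose each side has at most $n$ vertices, with $n$ even. For all digraphons $U,V$,
$$\frac{\Phi_H(U)+\Phi_H(V)}2-\Phi_H\Big(\frac{U+V}2\Big)\ \ge\ \Big\|\frac{U-V}2\Big\|_\square^{\,n^22^n}.$$

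I do not claim that this exponent is optimal. Constant kernels show that it cannot be lowered below $e(H)$.

The next theorem concerns the two open problems.

**Theorem 3.** From an integer polynomial $g$ one can compute a connected oriented graph $D_g$, each of whose blocks is an edge or a $K_{2,3}$, with the following properties.

- If $g$ has no integer zero, then $D_g$ is OAS and symmetry-forcing.
- If $g$ has an integer zero, then $D_g$ is neither OAS nor symmetry-forcing.

By the Davis–Putnam–Robinson–Matiyasevich theorem [M], the set of integer polynomials without an integer zero is $\Pi_1$-complete. A failure of OAS is witnessed by a finite host. This gives the following consequence.

**Corollary 4.** Recognizing OAS graphs is $\Pi_1$-complete. Recognizing symmetry-forcing graphs, or OAS symmetry-forcing graphs, is $\Pi_1$-hard. This holds already for connected bipartite planar graphs of treewidth 2.

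In particular, none of these classes is recursively enumerable. So no sound, mechanically checkable system of certificates, such as Cauchy–Schwarz or entropy proofs, covers all its members.

Forests are never symmetry-forcing (see Section 3). Together with the next result, this shows that treewidth 2 is best possible.

**Theorem 5.** It is decidable whether an oriented forest is OAS.

### Sources of ideas

Hatami and Norin [HN] proved that linear inequalities in graph densities are undecidable. Analogues for weighted graphs and tournaments appear in [BRW] and [CLMW]. In those problems the input is an arbitrary linear or polynomial combination of densities. Here it is a single graph, in one fixed inequality.

Like [HN], we reduce from Hilbert's tenth problem by forcing a parameter to be close to an integer. We need a different mechanism, because all the densities we compare have the same underlying graph.

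We also develop three ideas from [NW]: auxiliary signs, tensor powers, and AM–GM over all orientations of a gadget.

## 2. Proof of Theorem 2

For a kernel $A$ and functions $r=(r_v)_{v\in V(H)}$, put
$$\Phi_H(A;r)=\int\prod_{uv\in E(H)}A(x_u,x_v)\prod_v r_v(x_v).$$

**Lemma 6.** Let $H$ be any bipartite graph with at most $n$ vertices on each side, with $n$ even. If $|A|\le1$, then
$$\sup_r|\Phi_H(A;r)|\ge\|A\|_\square^{\,n^22^n},$$
where the $r_v$ range over measurable $\{\pm1\}$-valued functions.

*Proof.* Let $f(y_1,\dots,y_n)=\int\prod_jA(x,y_j)\,dx$. By Jensen's inequality,
$$\Big|\int_{X\times Y}A\Big|^n\le\int\Big(\int_YA(x,y)\,dy\Big)^ndx=\int_{Y^n}f\le\int|f|.$$
A second application gives
$$\Phi_{K_{n,n}}(A)=\int f^n\ge\|A\|_\square^{\,n^2}.\tag{2}$$

Let $H'$ have first side $\{0,1\}^n\times[n]$ and second side $[n]\times\{0,1\}$, with $(\omega,l)$ adjacent to $(j,\omega_j)$ for every $j$. Applying Cauchy–Schwarz once in each coordinate (Gowers's box inequality) gives
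$$\Phi_{H'}(A)=\int\prod_{\omega\in\{0,1\}^n}f(y_{1,\omega_1},\dots,y_{n,\omega_n})^n\ge\Big(\int f^n\Big)^{2^n}\ge\|A\|_\square^{\,n^22^n}.$$

Identify each side of $H$ with a subset of $[n]$. Send $l$ on the first side to $(1_{N(l)},l)$, and $j$ on the second side to $(j,1)$. This embeds $H$ as an induced subgraph of $H'$.

Fix the variables outside this copy. The remaining integral is $c\,\Phi_H(A;r)$, with $|c|\le1$ and all $|r_v|\le1$. This proves the bound for $[-1,1]$-valued functions. Each such $r_v$ is the average of $\operatorname{sgn}(r_v-\theta)$ over $\theta\in[-1,1]$, so multilinearity finishes the proof. ∎

We use Hatami's Hölder inequality ([H]; see [NW, Lemma 2.2]). If $H$ is weakly norming with $m$ edges and the $K_e$ are bounded nonnegative kernels, then
$$\int\prod_{e=uv}K_e(x_u,x_v)\le\prod_e\Phi_H(K_e)^{1/m}.\tag{3}$$
It holds on every standard atomless probability space.

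*Proof of Theorem 2.* We may delete isolated vertices. Write $\Phi=\Phi_H$, $E=E(H)$ and $m=|E|$. In this proof, put
$$S=\frac{U+V}2,\qquad A=\frac{U-V}2,\qquad b=\frac{\Phi(U)+\Phi(V)}2.$$

**Step 1: every edge lies in a cycle.** Let $J(x,y)=2$ if $x,y$ lie in the same half of $[0,1]$, and $J(x,y)=0$ otherwise. Then $\Phi_F(J)=2^{\operatorname{cyc}(F)}$, where $\operatorname{cyc}(F)$ is the dimension of the cycle space of $F$. Apply (3) with the kernel $1$ on an edge $e$ and $J$ elsewhere. This gives
$$\operatorname{cyc}(H-e)\le\tfrac{m-1}m\operatorname{cyc}(H)<\operatorname{cyc}(H).$$
So $e$ lies in a cycle $C_e$.

For $\alpha\in\{\pm1\}^E$, define $\chi_e(\alpha)=\prod_{e':\,e\in C_{e'}}\alpha_{e'}$. Each $\chi_e$ has mean zero, since it involves $\alpha_e$. Cycles have even degrees, so
$$\prod_{e\ni v}\chi_e=1\quad\text{for every vertex }v.\tag{4}$$

**Step 2: a family of kernels of density at most $b$.** Given sign functions $r_v$, choose sign functions $r_{e,v}$ with $\prod_{e\ni v}r_{e,v}=r_v$. For $e=uv$ and $s=\pm1$, define a kernel on $[0,1]\times\{\pm1\}^E$ by
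$$K_e^s\big((x,\alpha),(y,\beta)\big)=S(x,y)+s\,\chi_e(\alpha)r_{e,u}(x)\,\chi_e(\beta)r_{e,v}(y)\,A(x,y).$$
It is nonnegative because $|A|\le S$.

For a random point $(x,\alpha)$, the sign $\chi_e(\alpha)r_{e,u}(x)$ is uniform and independent of $x$. The same holds on the second side. Hence $\Phi(K_e^s)$ is the following expectation. Give independent uniform signs to the vertices of $H$, put $U$ on the edges whose ends agree and $V$ on the others, and take the resulting density.

By (3) and AM–GM, that density is at most the average, over the edges, of the corresponding value $\Phi(U)$ or $\Phi(V)$. Each edge receives $U$ with probability $1/2$. Therefore $\Phi(K_e^s)\le b$.

**Step 3: extracting one coefficient.** For $\tau\in\{\pm1\}^E$, let $f(\tau)$ be the density of $H$ with $K_e^{\tau_e}$ on each edge $e$. By (3) and Step 2, $f\le b$. For uniformly random $\tau$, expanding the product and using (4) gives
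$$\mathbb Ef=\Phi(S),\qquad \mathbb E\Big[f\prod_e\tau_e\Big]=\Phi_H(A;r).$$
Consequently
$$|\Phi_H(A;r)|=\Big|\mathbb E\Big[(b-f)\prod_e\tau_e\Big]\Big|\le\mathbb E[b-f]=b-\Phi(S).$$
Lemma 6 completes the proof. ∎

## 3. Proof of Theorem 1

Let $m=e(D)$. Expanding the product gives
$$t(D,S)=2^{-m}\sum_{D'}t(D',W),\tag{5}$$
where $D'$ runs over the orientations of $\bar D$.

The implication 1⇒2 is trivial. For 2⇒3, apply condition 2 and (5) to the tensor power $W^{\otimes k}$. This gives $t(D,W)^k\ge c2^{-m}t(D',W)^k$. Take $k$th roots and let $k\to\infty$.

For 3⇒4, reorient only one component $D_1$. If $W$ is bounded away from zero, the densities of the other components cancel. So $t(D_1,W)\ge t(D_1',W)$ for every reorientation $D_1'$. By continuity this holds for all $W$. By (5), $D_1$ is OS, and (NW1) applies.

The implication 4⇒1 follows from (NW1), since densities multiply over components.

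Now let $D$ be OS, with components $D_1,D_2,\dots$, and suppose $D_1$ has a cycle. By condition 4,
$$t(D_1,W)=\Phi_{\bar D_1}(W)=\Phi_{\bar D_1}(W^T).$$
Theorem 2 therefore gives $t(D_1,W)-t(D_1,S)\ge\|A\|_\square^{n^22^n}$.

For each other component with an edge, apply (3) with $S$ on one edge and $1$ elsewhere. This gives
$$t(D_i,W)\ge t(D_i,S)\ge\Big(\int S\Big)^{e(D_i)}\ge\|A\|_\square^{e(D_i)}.$$
Combining these bounds proves (1), so $D$ is symmetry-forcing.

Finally, let $D$ be any oriented forest and take $W(x,y)=\frac12(1+\sin2\pi(x-y))$. Integrating out leaves gives $t(D,W)=2^{-m}=t(D,S)$, although $A\ne0$. So forests are not symmetry-forcing, as observed in [NW]. ∎

## 4. Labelled hosts and forests

A *weighted host* is a finite set with vertex weights $\omega\ge0$ and a nonnegative matrix $W$. A map $\varphi$ from $V(D)$ to the host has weight
$$\prod_v\omega(\varphi v)\prod_{(u,v)\in E(D)}W(\varphi u,\varphi v),$$
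and $t(D,W)$ is the sum of these weights. By homogeneity and approximation by step functions, OAS can be tested on weighted hosts.

Let $\lambda$ be a labelling of $V(D)$. For a host with labelled vertices, let $t^\lambda$ be the sum over label-preserving maps only. Call $D$ *$\lambda$-OAS* if $t^\lambda(D,W)\le t^\lambda(D,S)$ for all labelled weighted hosts. For constant $\lambda$, this is OAS.

If $\lambda'$ refines $\lambda$, then $\lambda'$-OAS implies $\lambda$-OAS. To see this, replace each host vertex by twins, one for each label refining its own. The converse holds for a step of colour refinement.

**Lemma 7.** Let $c(v)$ be the vector counting the neighbours of $v$ in $\bar D$ with each $\lambda$-label, and let $\lambda'(v)=(\lambda(v),c(v))$. If $D$ is $\lambda$-OAS, then it is $\lambda'$-OAS. In particular, every OAS graph is $\deg$-OAS.

*Proof.* Take a host with labels $(\lambda(x),c(x))$. Multiply $\omega(x)$ by $L^{-|c(x)|^2}$, and multiply $W(x,y)$ by $L^{2c(x)_{\lambda(y)}+2c(y)_{\lambda(x)}}$. The second factor is symmetric, so this operation commutes with symmetrization.

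The weight of a $\lambda$-preserving map $\varphi$ is multiplied by $L$ to the power
$$\sum_v\big(2\langle c(v),c(\varphi v)\rangle-|c(\varphi v)|^2\big)=\sum_v|c(v)|^2-\sum_v|c(v)-c(\varphi v)|^2.$$
Apply the $\lambda$-OAS inequality, divide by $L^{\sum_v|c(v)|^2}$, and let $L\to\infty$. Exactly the $\lambda'$-preserving maps survive. ∎

*Proof of Theorem 5.* Let $D$ be a forest on $n$ vertices. Label $v$ by $\lambda(v)=(T,j)$, where $T$ is the isomorphism type of its component in $\bar D$ and $j$ is its distance from the centre of that component. The centre is one vertex or two adjacent vertices.

The stable colour of a vertex under colour refinement determines its rooted universal cover. In a forest, this cover is its rooted component. So the stable colouring refines $\lambda$. By Lemma 7 and the remark before it, $D$ is OAS if and only if it is $\lambda$-OAS.

We show that a labelled counterexample can be reduced to computably bounded size. Let $x$ be a host vertex with label $(T,j)$. Consider the weights, in $W$ and in $S$, of the subtrees of $D$ hanging from a vertex mapped to $x$. They are products of sums over host vertices $y$ with label $(T,j+1)$, and at most $2n$ sums occur.

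Multiplying $W(x,y)$ and $W(y,x)$ by a common factor scales the $y$-term of all these sums. By Carathéodory's theorem for cones, we can choose nonnegative factors that preserve all the sums, with at most $2n$ of the factors nonzero. Do this for every $x$. No subtree weight changes.

Next, the components of type $T$ have at most $2n$ total weights in $W$ and $S$. These are sums over host vertices with label $(T,0)$, or over unordered pairs of them (repetition allowed) if $T$ has two central vertices. Rescale the vertex weights, or the pairs, in the same way. At most $4n$ vertices with label $(T,0)$ then contribute.

Keep only these vertices and those reached from them by positive-weight steps that increase $j$ by one. The remaining host is still a counterexample, and its size is bounded by a computable function of $n$. Tarski's decision procedure for the reals decides whether a counterexample of that size exists. ∎

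## 5. Proof of Theorem 3

We first show that the conditional independence in a random 4-cycle can force a parameter to be nearly an integer. This turns $g$ into an inequality between moments. We then encode that inequality in a single oriented graph.

### 5.1 An integrality lemma

A *square* is a random quadruple $(x,x',y,y')$, together with a measurable function $q$ with values in $[-1,1]$, such that:

- given $(x,x')$, the points $y,y'$ are independent and identically distributed;
- given $(y,y')$, the points $x,x'$ are independent and identically distributed.

Let $a,a',b,b'$ be the values of $q$ at $x,x',y,y'$. Put $p=(a+a')/2$ and $p'=(b+b')/2$, and define
$$R=p^2(1-p)^2(b-p)(b'-p)+p'^2(1-p')^2(a-p')(a'-p')+(a-b)^4.$$
The *moments* of the square are $u=\mathbb E(a-b)^2\in[0,4]$ and $w=\mathbb ER$.

**Lemma 8.** Every square has $\eta:=w-u^2\ge0$. If $u>0$ and $k=u^{-1/2}$, then
$$\operatorname{dist}(k,\mathbb Z)^4\le500\,k^8\eta.$$

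*Proof.* Put $\delta=p'-p$. Conditional independence gives
$$\eta=\mathbb E\big[p^2(1-p)^2\,\mathbb E[\delta\mid x,x']^2\big]+\mathbb E\big[p'^2(1-p')^2\,\mathbb E[\delta\mid y,y']^2\big]+\mathbb E\big[((a-b)^2-u)^2\big].\tag{6}$$
All three terms are nonnegative, so $\eta\ge0$ and each term is at most $\eta$.

The four differences $b-a$, $b'-a$, $b-a'$, $b'-a'$ have the same distribution. Averaging their squares gives
$$u=\mathbb E\delta^2+\tfrac14\mathbb E(a-a')^2+\tfrac14\mathbb E(b-b')^2.$$
Here $\frac14\mathbb E(b-b')^2=\mathbb E\operatorname{Var}(p'\mid x,x')\le\mathbb E\delta^2$, and likewise for $a-a'$. Thus
$$\mathbb E\delta^2\ge\frac1{3k^2}.\tag{7}$$

Let $\psi(z)=z\sin^2(\pi k)-\sin^2(\pi kz)$. We have $\psi(0)=\psi(1)=0$ and $|\psi''|\le2\pi^2k^2$. The remainder formula for linear interpolation gives $|\psi(z)|\le\pi^2k^2|z(1-z)|$ for all real $z$. By conditioning, Cauchy–Schwarz and (6),
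$$|\mathbb E[\psi(p)\delta]|\le\pi^2k^2\sqrt\eta,\qquad|\mathbb E[\psi(p')\delta]|\le\pi^2k^2\sqrt\eta.\tag{8}$$

Every real $z$ is within $|z^2-1|$ of $\{\pm1\}$, and the average of two signs is an integer. Since $k\delta$ is the average of $k(b-a)$ and $k(b'-a')$, we get
$$\mathbb E|\sin(\pi k\delta)|\le\pi\,\mathbb E|k^2(a-b)^2-1|\le\pi k^2\sqrt\eta.\tag{9}$$

Finally, the definition of $\psi$ gives the identity
$$\delta\sin^2(\pi k)=\psi(p')-\psi(p)+\sin(\pi k(p+p'))\sin(\pi k\delta).$$
Multiply by $\delta$ and take expectations. By (7), (8), (9) and $|\delta|\le2$,
$$\frac{\sin^2(\pi k)}{3k^2}\le(2\pi^2+2\pi)k^2\sqrt\eta\le27k^2\sqrt\eta.$$
The lemma follows from $|\sin\pi k|\ge2\operatorname{dist}(k,\mathbb Z)$ and $(81/4)^2<500$. ∎

For a positive integer $k$, the *path square* of length $k$ is the uniform distribution on quadruples in $\{0,\dots,k\}^4$ satisfying
$$|x-y|=|x-y'|=|x'-y|=|x'-y'|=1,$$
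with $q(j)=j/k$. It is a square, and $(a-b)^2=k^{-2}$ always.

Given $(x,x')$, the mean of $y$ is $(x+x')/2$ unless $x=x'\in\{0,k\}$. In that exceptional case, $p(1-p)=0$. The same holds with the two sides exchanged. So (6) gives
$$u=k^{-2},\qquad\eta=0.\tag{10}$$

### 5.2 A moment inequality

Given $g$ in $n/2$ variables, let
$$F(k_1,\dots,k_n)=\prod_{\text{all signs}}g(\pm k_1\pm k_2,\ \dots,\ \pm k_{n-1}\pm k_n).$$
This is an integer polynomial in $k_1^2,\dots,k_n^2$. It has a zero in positive integers if and only if $g$ has an integer zero.

Choose an integer $B\ge\max(1,\deg F)$ that is at least the sum of the absolute values of all coefficients of all first partial derivatives of $F$. Put $T=1+\sum_ik_i^2$ and
$$Q=8F(k)^4+4000B^4T^{4B+4}\sum_i\eta_i-1.$$
Substitute $k_i^2=1/u_i$ and $\eta_i=w_i-u_i^2$, and multiply by a large power of $u_1\cdots u_n$. The result is an integer polynomial $Q^*(u,w)$ divisible by $u_1\cdots u_n$.

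**Lemma 9.** If $g$ has no integer zero, then $Q^*(u,w)\ge0$ whenever each $(u_i,w_i)$ is the pair of moments of a square. If $g$ has an integer zero, then $Q^*<0$ at the moments of some $n$ path squares.

*Proof.* For the first statement, we may assume all $u_i>0$, since otherwise $Q^*=0$. Then $k_i\ge1/2$, so $k_i$ has a nearest integer $k_i^*$ that is positive. All coordinates on the segment from $k$ to $k^*$ lie in $[0,T]$. Hence
$$1\le|F(k^*)|\le|F(k)|+BT^B\max_i|k_i-k_i^*|.$$
Take fourth powers and use $(s+t)^4\le8s^4+8t^4$, Lemma 8 and $k_i^8\le T^4$. This gives $Q\ge0$.

For the second statement, take path squares whose lengths form a zero of $F$. By (10), $Q=-1$. ∎

### 5.3 Construction of $D_g$

Let $\gamma=\deg Q^*$. For each $i\in[n]$, take $\gamma$ four-cycles $xyx'y'$, said to be of *type* $i$. All these cycles are disjoint. Give each of their vertices $v$ a variable $z_v$.

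Replace each monomial $\prod_iu_i^{\alpha_i}w_i^{\beta_i}$ of $Q^*$ as follows. For each $i$, take the product of $(a-b)^2$ over $\alpha_i$ cycles of type $i$ and of $R$ over $\beta_i$ other cycles of type $i$. Here $a,a',b,b'$ stand for the variables of the cycle in question.

After clearing denominators, we obtain an integer polynomial
$$P=\sum_{\mathbf j}c_{\mathbf j}\prod_vz_v^{j_v}$$
with zero constant term. By construction, it has this property:

> (∗) Suppose the cycles carry independent squares, those of type $i$ having moments $(u_i,w_i)$. Let $z_v$ be the value of $q$ at $v$. Then $\mathbb EP$ is a fixed positive multiple of $Q^*(u,w)$.

Build a graph $G$ from these cycles in three steps.

1. Add a *hub* adjacent to $x$ and $x'$ in every cycle.
2. Add a *root* adjacent only to the hub.
3. Attach $\ell_i=\deg P+2n\gamma+2i$ *leaves* to each vertex of each cycle of type $i$.

Fix a reference orientation of $G$ in which leaf edges point to the leaves and cycle edges point from $\{x,x'\}$ to $\{y,y'\}$. For $\sigma\in\{\pm1\}^{E(G)}$, obtain $G_\sigma$ by reversing the edges with $\sigma_e=-1$. Write $\sigma^I=\prod_{e\in I}\sigma_e$.

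For each monomial $\mathbf j$ of $P$, choose a set $I_{\mathbf j}$ consisting of $j_v$ leaf edges at each $v$. This set is nonempty. Put
$$M=1+\sum_{\mathbf j}|c_{\mathbf j}|,\qquad\nu(\sigma)=M-\sum_{\mathbf j}c_{\mathbf j}\sigma^{I_{\mathbf j}}\ge1,\qquad N=\sum_\sigma\nu(\sigma)=M2^{e(G)}.$$

**Definition.** The graph $D=D_g$ consists of $\nu(\sigma)$ copies of $G_\sigma$ for every $\sigma$, with all roots identified.

It is connected, and its blocks are edges and copies of $K_{2,3}$. Its degrees are as follows.

| Vertex | leaf | hub | $y,y'$ of type $i$ | $x,x'$ of type $i$ | root |
|---|---|---|---|---|---|
| Degree | $1$ | $2n\gamma+1$ | $\ell_i+2$ | $\ell_i+3$ | $N$ |

These numbers are all distinct, so the degree of a vertex determines its role.

### 5.4 The basic identities

Fix a digraphon $W$. Put $d(x)=\int S(x,y)\,dy$ and
$$q(x)=\frac1{d(x)}\int A(x,y)\,dy\in[-1,1],$$
with $q=0$ where $d=0$.

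Let $t_o$ denote density with the root fixed at a point $o$. In $t_o(G_\sigma,W)$, the edge $e$ carries the kernel $S+\sigma_eA$. Therefore
$$2^{-e(G)}\sum_\sigma\sigma^I\,t_o(G_\sigma,W)=t_o(G;\ A\text{ on }I,\ S\text{ elsewhere}).\tag{11}$$
Taking $I=\emptyset$ shows that if $t_o(G,S)=0$, then every $t_o(G_\sigma,W)$ vanishes.

Otherwise, put $\rho_\sigma=t_o(G_\sigma,W)/t_o(G,S)$. Let $\mathbb E_o$ be expectation over rooted maps $(x_v)$ of $G$, with probability density proportional to $\prod_{uv\in E(G)}S(x_u,x_v)$. Evaluate $P$ at $z_v=q(x_v)$.

Integrating out a leaf at $v$ gives $d(x_v)$ if its edge carries $S$, and $d(x_v)q(x_v)$ if it carries $A$. So (11) yields
$$2^{-e(G)}\sum_\sigma\rho_\sigma=1,\qquad 2^{-e(G)}\sum_\sigma\sigma^{I_{\mathbf j}}\rho_\sigma=\mathbb E_o\prod_vq(x_v)^{j_v}.$$
By the definitions of $\nu$ and $D$,
$$\frac1N\sum_\sigma\nu(\sigma)\rho_\sigma=1-\frac{\mathbb E_oP}M,\qquad\frac{t_o(D,W)}{t_o(D,S)}=\prod_\sigma\rho_\sigma^{\nu(\sigma)}.\tag{12}$$

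### 5.5 The case where $g$ has no integer zero

**$D$ is OAS.** Under $\mathbb E_o$, condition on the image $h$ of the hub. The cycles are then independent. The image of a cycle of type $i$ has density proportional to
$$S(h,x)S(h,x')\,S(x,y)S(x,y')S(x',y)S(x',y')\,\big(d(x)d(x')d(y)d(y')\big)^{\ell_i}.$$
This distribution is a square. By (∗) and Lemma 9, the conditional expectation of $P$ is nonnegative. Hence $\mathbb E_oP\ge0$.

Weighted AM–GM and (12) now give
$$\prod_\sigma\rho_\sigma^{\nu(\sigma)}\le\Big(\frac1N\sum_\sigma\nu(\sigma)\rho_\sigma\Big)^N\le1.\tag{13}$$
Thus $t_o(D,W)\le t_o(D,S)$ for every $o$. Integrating over $o$ shows that $D$ is OAS.

**$D$ is symmetry-forcing.** Suppose $t(D,W)=t(D,S)$. For almost every $o$, either $t_o(G,S)=0$ or equality holds throughout (13). Since all $\nu(\sigma)$ are positive, in both cases $t_o(G_\sigma,W)$ does not depend on $\sigma$.

Let $I$ be the edge set of one four-cycle, with $\ell$ leaves at each of its vertices. Integrating (11) over $o$ gives
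$$\int\Gamma(h)\,\Phi_{C_4}(A_h)\,dh=0,\qquad A_h(x,y)=\big(S(h,x)d(x)^\ell d(y)^\ell\big)^{1/2}A(x,y).\tag{14}$$
Here $\Gamma(h)$ is the $S$-density, with the hub fixed at $h$, of the graph $G'$ obtained from $G$ by deleting this cycle and its leaves.

The quantity $\Phi_{C_4}(A_h)$ is the sum of the fourth powers of the singular values of $A_h$. It is therefore nonnegative, and it vanishes only if $A_h=0$ almost everywhere.

We claim that $Z=\{h:d(h)>0,\ \Gamma(h)=0\}$ is a null set. Otherwise, the digraphon $1_Z(x)S(x,y)$ has positive integral. By (2), every complete bipartite graph, and hence every bipartite graph, has positive density in it. But the density of $G'$, with the hub on the first side, is at most $\int_Z\Gamma=0$. This proves the claim.

If $d(h)=0$, then $A_h=0$ trivially. So (14) implies $A_h=0$ for almost every $h$. Integrating $A_h(x,y)^2$ over all three variables gives
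$$\int d(x)^{\ell+1}d(y)^\ell A(x,y)^2\,dx\,dy=0.$$
Thus $A=0$ almost everywhere on the set where $d(x)d(y)>0$. On its complement, $|A|\le S=0$ almost everywhere. Hence $D$ is symmetry-forcing.

### 5.6 The case where $g$ has an integer zero

Let $k_1,\dots,k_n$ be the lengths of the path squares from Lemma 9. We construct a labelled host showing that $D$ is not $\deg$-OAS.

The host has one root and two disjoint *halves*. Each half contains one hub, one leaf vertex $l$, and disjoint copies $X_i,Y_i$ of $\{0,\dots,k_i\}$ for every $i$. Label these vertices by the corresponding degrees in $D$, with $X_i$ playing the role of $x,x'$ and $Y_i$ that of $y,y'$.

Set $S=1$ on the following pairs, and $S=0$ elsewhere:

- the root and either hub;
- a hub and any vertex of a set $X_i$ in its half;
- $j\in X_i$ and $j'\in Y_i$ in the same half, when $|j-j'|=1$;
- a leaf vertex and any vertex of $X_i\cup Y_i$ in its half.

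In the first half, put $A(j,l)=-A(l,j)=j/k_i$ for $j\in X_i\cup Y_i$. Put $A=0$ everywhere else, and let $W=S+A\ge0$. Give the first hub weight $\varepsilon$, the second hub weight $1-\varepsilon$, and all other vertices weight $1$.

Count only label-preserving maps, with $G$ inheriting its labels from $D$. The derivation of (12) applies unchanged, now with $q(x)=A(x,l)$.

Every map of $G$ with positive weight uses exactly one half. The two halves have the same $S$, and the second half is symmetric. Therefore the ratios $\rho_\sigma$, as functions of $\varepsilon$, satisfy
$$\rho_\sigma(\varepsilon)=1-\varepsilon+\varepsilon\rho_\sigma(1).$$

When $\varepsilon=1$, the cycles are independent path squares of the chosen lengths. So $\mathbb E_oP<0$ there, by (∗) and Lemma 9. Applying the first identity of (12) at $\varepsilon=1$, we obtain
$$\frac d{d\varepsilon}\bigg|_{\varepsilon=0}\prod_\sigma\rho_\sigma(\varepsilon)^{\nu(\sigma)}=\sum_\sigma\nu(\sigma)\big(\rho_\sigma(1)-1\big)>0.$$
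The product equals $1$ at $\varepsilon=0$, so it exceeds $1$ for small $\varepsilon>0$. By the second identity of (12), $D$ is not $\deg$-OAS. By Lemma 7, it is not OAS.

Every $G_\sigma$ occurs in $D$, so the root is neither a source nor a sink. By (NW1), $D$ is not OS either. By (NW4), it is not symmetry-forcing. This completes the proof of Theorem 3. ∎

## References

- [BRW] G. Blekherman, A. Raymond and F. Wei, *Undecidability of polynomial inequalities in weighted graph homomorphism densities*, arXiv:2207.12378.
- [CLMW] H. Chen, Y. Lin, J. Ma and F. Wei, *Undecidability of polynomial inequalities in tournaments*, arXiv:2412.04972.
- [G] S. Griffiths, *Quasi-random oriented graphs*, J. Graph Theory 74 (2013), 198–209.
- [H] H. Hatami, *Graph norms and Sidorenko's conjecture*, Israel J. Math. 175 (2010), 125–150.
- [HN] H. Hatami and S. Norin, *Undecidability of linear inequalities in graph homomorphism densities*, J. Amer. Math. Soc. 24 (2011), 547–565.
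- [M] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.
- [NW] J. Nie and F. Wei, *Sidorenko inequalities and symmetry-forcing for graph orientations*, arXiv preprint, November 2026.
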